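\documentclass[aps,amsmath,amssymb,preprint,nofootinbib]{revtex4}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\ab}{\bar\alpha}

\begin{document}

\title{Magnetically induced QCD Kondo effect beyond the leading logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the renormalization group flow of the color exchange between a static heavy quark and massless quarks in a strong magnetic field, at leading order in $\alpha_s$ and to all orders in $1/\log\alpha_s$. The flow includes the magnetic phase factor, dynamical screening, the gluon vertices induced by quark loops, and the interaction among the light quarks. It gives the Kondo scale two logarithmic orders beyond the known estimate:
$\log(m_g/\Lambda_{\rm K})=(4\pi/N_c\alpha_sL)\,[1+C/L^2+O(L^{-3})]$.
Here $m_g$ is the gluon screening mass, $L=\log(2\pi/N_f\alpha_s)-\gamma_{\rm E}$, and $C=0.418\ldots$ is obtained in closed form. The same equations decide the competition with magnetic catalysis at weak coupling. For $N_c\ge3$, the light quarks become strongly coupled at a scale whose exponent is half that of $\Lambda_{\rm K}$, where the Kondo coupling has only doubled.
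\end{abstract}

\maketitle

\section{Introduction}

A magnetic impurity in a metal scatters electrons more strongly as the temperature falls. Kondo traced this behavior to a logarithm in perturbation theory \cite{Kondo}, which signals that the exchange coupling grows toward low energies. The mechanism needs gapless fermions with a finite density of states and a non-Abelian interaction with the impurity. Gluon exchange is such an interaction, and a heavy quark in dense quark matter therefore shows a Kondo effect \cite{YS,HIOY}.

Ozaki, Itakura and Kuramoto \cite{OIK} observed that the lowest Landau level (LLL) in a strong magnetic field $B$ can replace the Fermi surface. For one light flavor of charge $e_q$ they located the Landau pole of the coupling at
\begin{equation}
\Lambda_{\rm K}^{\rm OIK}\simeq\sqrt{e_qB}\,\alpha_s^{1/3}
\exp\left\{-\frac{4\pi}{N_c\alpha_s\log(4\pi/\alpha_s)}\right\},
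\label{OIK}
\end{equation}
and they left open how the effect competes with magnetic catalysis of chiral symmetry breaking \cite{GMS,MS}. Later work has described the infrared fixed point by conformal field theory \cite{KO}, and has studied the competition in a mean-field model with two independent contact couplings \cite{HSSY}. To our knowledge, Eq.~(\ref{OIK}) is still the most accurate value of the scale in QCD.

That estimate has leading-logarithmic accuracy. A shift of order one in the logarithm changes the exponent by $O(1/\alpha_s\log^2\alpha_s)$, which outweighs any power of $\alpha_s$ in the prefactor. Four effects must be included to go further:
(i) the magnetic phase factor of the loop diagrams, which was dropped in Ref.~\cite{OIK};
(ii) closed quark loops, which are not suppressed because the screened potential covers $O(1/\alpha_s)$ Landau orbitals;
(iii) the screening of the potential that the Kondo logarithms themselves generate;
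(iv) the running of the interaction among the light quarks.

In this paper we derive closed flow equations that contain all four. For $N_f$ massless flavors of equal charge, they give
\begin{equation}
\log\frac{m_g}{\Lambda_{\rm K}}
=\frac{4\pi}{N_c\alpha_s}\left[\frac1L+\frac{C}{L^3}+O(L^{-4})\right],
\qquad L=\log\frac{2\pi}{N_f\alpha_s}-\gamma_{\rm E},
\label{main}
\end{equation}
where $m_g^2=N_f\alpha_se_qB/\pi$, $\gamma_{\rm E}$ is Euler's constant, and
\begin{equation}
C=\frac{\pi^2}{18}-\frac{D}{6}=0.4180\ldots,\qquad
D=\sum_{k=0}^\infty\left[\frac1{(3k+1)^2}-\frac1{(3k+2)^2}\right]=0.7813\ldots .
\label{Cdef}
\end{equation}
There is no $L^{-2}$ term, because the two-loop term of the multichannel Kondo model \cite{NB,GAC} is canceled at that order by the interaction among the light quarks.

The flow also answers the question about the competition. For $N_c\geq3$ the interaction between light quarks of opposite chirality becomes strong at a scale $\Lambda_\chi$ with
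\begin{equation}
\log\frac{m_g}{\Lambda_\chi}=\frac{2\pi}{N_c\alpha_sL}
\left[1+\frac{\theta}{L}+O(L^{-2})\right],\qquad 0\le\theta\le\frac{36}{5N_c}.
\label{chi}
\end{equation}
Thus $\Lambda_{\rm K}\ll\Lambda_\chi$. The Kondo scale fixes the running of the impurity coupling above $\Lambda_\chi$, but the pole itself is preempted.

Our method comes from two-dimensional field theory. The low-energy theory is a generalized non-Abelian Thirring model. Its bulk beta function at large level is known \cite{Kutasov,SS}, as is the anomalous dimension of its currents \cite{GPSS}, and we use the constant-background method of Ref.~\cite{AH}. The flow of a Kondo line was previously studied for a conformal bulk \cite{BG}. The new ingredients are the flow of the line in the interacting bulk, the reduction of the QCD problem to this system, and its solution.

In Sec.~II we set up the effective theory and give the tree and one-loop terms. In Sec.~III we derive the flow equations and Eq.~(\ref{main}). Section~IV treats the competition with magnetic catalysis, and Sec.~V is a summary. The loop calculation and several checks are in the Appendix.

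\section{Scale dependence of the quark-impurity interaction}

\subsection{Scales and accuracy}

We write $N=N_c$, take $e_qB>0$, and evaluate $\alpha_s=g^2/4\pi$ at the scale $\sqrt{e_qB}$. The limit is $\alpha_s\to0$ at fixed $N$ and $N_f$. As in Ref.~\cite{OIK}, the electromagnetic field is external and the heavy quark is static. Its color generators $S^a$ may be in any fixed irreducible representation. A chemical potential $\mu\ll\sqrt{e_qB}$ is removed by multiplying the two chiralities by $e^{\pm i\mu z}$, so it does not enter.

The density of LLL orbitals is $\rho=N_fe_qB/2\pi$, and $m_g^2=2\alpha_s\rho$. There are two transverse scales, the screening length $1/m_g$ and the much shorter magnetic length $r_B=(e_qB)^{-1/2}$. We call transverse momenta $Q\sim m_g$ \emph{soft} and $Q\sim1/r_B$ \emph{hard}, and define
\begin{equation}
x=\frac{Q^2}{m_g^2},\qquad y=\frac{Q^2r_B^2}{2},\qquad
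\ab=\frac{\alpha_s}{4\pi},\qquad \ell=\log\frac{m_g}{\Lambda},\qquad t=N\ab\ell .
\end{equation}
Here $\Lambda\ll m_g$ is the running cutoff on the longitudinal momentum $p=(p_0,p_3)$. The range of interest is $t=O(1/L)$.

We compute $\alpha_s\log(m_g/\Lambda_{\rm K})$ up to terms $O(\alpha_sL^k)$ with $k$ fixed. Such terms are smaller than every power of $1/L$. They include the running of $\alpha_s$ between $m_g$ and $\sqrt{e_qB}$, the flow in that same interval, and hence any power prefactor such as the one in Eq.~(\ref{OIK}).

\subsection{Setup}

We use Euclidean signature and the gauge $\nabla_\perp\cdot{\cal A}_\perp=0$, whose ghost determinant does not involve ${\cal A}_0$ or ${\cal A}_3$. For $|p|\ll Q$, the remaining component of ${\cal A}_\perp$ is a two-dimensional field of mass $Q$. The higher Landau levels are also heavy. Integrating out these fields gives corrections of relative order $\alpha_s$, and operators that are irrelevant in two dimensions. The term $F_{03}^2$ is irrelevant too. The only marginal part of the Yang--Mills action is then
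$(1/2g^2)\,\nabla_\perp{\cal A}^a_+\cdot\nabla_\perp{\cal A}^a_-$, where ${\cal A}_\pm={\cal A}_0\pm i{\cal A}_3$. A similar reduction is used in high-energy scattering \cite{VV}.

Modes with $Q\lesssim|p|$ are nearly uniform across the screening cloud. A uniform ${\cal A}_\pm$ is a two-dimensional gauge field with one massive and one pure-gauge component. A transverse gluon of such momentum couples to the neutral cloud through multipoles suppressed by $\Lambda/m_g$. We therefore cut off these modes with an infrared mass, and we verify in Sec.~III\,A that it drops out.

Projection on the LLL replaces $e^{i{\bf Q}\cdot{\bf r}}$ by $e^{-y/2}e^{i{\bf Q}\cdot{\bf X}}$, where ${\bf X}$ is the guiding center. These operators obey \cite{GMP}
\begin{equation}
e^{i{\bf q}\cdot{\bf X}}e^{i{\bf q}'\cdot{\bf X}}
=e^{i\vartheta}\,e^{i({\bf q}+{\bf q}')\cdot{\bf X}},\qquad
\vartheta=\tfrac12r_B^2\,{\bf q}\times{\bf q}' ,
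\label{moyal}
\end{equation}
and $e^{i\vartheta}$ is the magnetic phase factor. We describe an operator $f$ on the orbitals by its symbol $f(Q)$:
\begin{equation}
f=\int_Qf(Q)e^{i{\bf Q}\cdot{\bf X}},\qquad
f(r)=\int_Qf(Q)e^{i{\bf Q}\cdot{\bf r}},\qquad
\int_Q\equiv\frac1\rho\int\frac{d^2Q}{(2\pi)^2}.
\end{equation}
For radial functions $\int_Q=2\ab\int dx$. The trace over orbitals and flavor is denoted by $\tr$, so that $\tr f=f(Q=0)$. The trace $\Tr$ also includes color.

Let $A_\pm$ be the projected gluon field, a matrix in color and orbital space (see also Ref.~\cite{KO}). With $\partial_\pm=\partial_\tau\pm i\partial_z$ and $\psi_\pm$ the two chiralities, the action is
\begin{align}
S&=\int d\tau dz\left[\sum_\pm\psi_\pm^\dagger(\partial_\pm-iA_\pm)\psi_\pm
+\frac1{4\pi}\Tr A_+MA_-\right]+\int d\tau\,H,\label{action}\\
H&=-iS^a\Phi^a,\qquad \Phi^a=\tr(uA_0^a)\big|_{z=0}.\nonumber
\end{align}
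The kernel $M$ multiplies the symbol of $A_-$ by a function of $Q$, with one function for the color adjoint and one for the singlet. The radial operator $u$ is the color profile of the impurity. Their initial values are
\begin{equation}
M_{\rm adj}(Q)=1+2xe^{y},\qquad M_{\rm sing}=\infty,\qquad u(Q)=e^{y/2}.
\label{init}
\end{equation}
The term $2xe^y$ is the Yang--Mills action. The term $1$ is the local counterterm that makes the product of the two chiral determinants gauge invariant. The value of $u$ expresses $\Phi^a={\cal A}^a_0({\bf r}=0)$.

We will use the combinations
\begin{gather}
V=\frac1{M+1},\qquad W=\frac1{M-1},\qquad \epsilon=\frac VW=1-2V,\nonumber\\
P=VW=\frac{W-V}2,\qquad R=\frac{W+V}2,\qquad v=Vu,\qquad w=Wu .
\label{defs}
\end{gather}
Capital letters and $\epsilon$ always multiply symbols. Products of $u$, $v$ and $w$ with one another are operator products. Radial operators are diagonal in the angular momentum $n=0,1,\dots$ about the impurity, so they commute. Physically, $v$ and $w$ are the screened and unscreened potentials of the heavy quark.

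\subsection{Tree amplitude and orbital couplings}

At $p_0=0$ the propagator of $A_0$ is proportional to $V$; see Eq.~(\ref{K0}). Gluon exchange thus gives the interaction $\delta(z)\,\psi^\dagger G\,T^a\psi\,S^a$, with $G=4\pi v$. The matrix elements $\langle n|e^{i{\bf Q}\cdot{\bf X}}|n\rangle=e^{-y/2}{\cal L}_n(y)$ are Laguerre functions, so the eigenvalues of $G$ are
\begin{equation}
G_n=\alpha_s\int_0^\infty dy\,\frac{e^{-y}{\cal L}_n(y)}{y+y_0e^{-y}}
=\alpha_s\big[L_n+O(\alpha_sL)\big],\qquad
L_n=L-\sum_{k=1}^n\frac1k .
\label{Gn}
\end{equation}
Here $y_0=N_f\alpha_s/2\pi$ and $n$ is fixed. The harmonic sum follows by integrating $e^{-y}[{\cal L}_n(y)-1]/y$ term by term. The largest eigenvalue is $G_0=\alpha_sL$.

The coupling of Ref.~\cite{OIK} is instead the value of the symbol at the origin, $4\pi v(r=0)=\alpha_s(L+\log2)$, with $\gamma_{\rm E}$ omitted. The two differ because the phase (\ref{moyal}) turns the Kondo loop into the operator square $v^2$, which acts on eigenvalues.

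\subsection{One-loop terms}

Once the quarks are integrated out, every bulk term of Eq.~(\ref{action}) is proportional to $\rho$, and $\rho/m_g^2=1/2\alpha_s$. Hence $\alpha_s$ counts loops of $A_\pm$, while quark loops with any number of legs belong to the tree action. Transverse integrals extend beyond $m_g$ at most logarithmically and are cut off at $1/r_B$. Each further loop therefore costs a factor $\alpha_sL^k$, and one loop of $A_\pm$ is enough for our accuracy.

Bulk loops are expressed through a symmetric product of two multipliers,
\begin{equation}
\Tr\big[Y_1(F\circ F')Y_2\big]=\frac1{2N}\Tr_{\rm ad}\big(F\hat Y_1F'\hat Y_2\big),
\qquad \hat Y=[Y,\,\cdot\,].
\label{circdef}
\end{equation}
By Eq.~(\ref{moyal}), the structure constants are $f^{abc}\cos\vartheta+d^{abc}\sin\vartheta$, with indices in U($N$). The contractions $f^{abc}f^{abd}=N\delta^{cd}$ and $d^{abc}d^{abd}=(N-4/N)\delta^{cd}$ in SU($N$), together with $d^{ab0}=\sqrt{2/N}\,\delta^{ab}$, give
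\begin{align}
(F\circ F')_{\rm adj}(Q)&=\int_q\Big[F_{\rm adj}F'_{\rm adj}
+\frac{2\sin^2\vartheta}{N^2}\big(F_{\rm adj}F'_{\rm sing}+F_{\rm sing}F'_{\rm adj}-2F_{\rm adj}F'_{\rm adj}\big)\Big],\nonumber\\
(F\circ F')_{\rm sing}(Q)&=\int_q\frac{2\sin^2\vartheta}{N^2}
\Big[(N^2-1)F_{\rm adj}F'_{\rm adj}+F_{\rm sing}F'_{\rm sing}\Big].
\label{circ}
\end{align}
Here $F$ is evaluated at ${\bf q}$ and $F'$ at ${\bf q}'={\bf Q}-{\bf q}$. For soft momenta $\vartheta$ is negligible, and $\circ$ is the pointwise product in $r$.

The logarithmic divergences, computed in the Appendix, renormalize only $M$ and $u$:
\begin{align}
\frac1N\frac{dM}{d\ell}&=4M\,(1+P)\circ P-2(1+M^2)\,R\circ R,\label{dM}\\
\frac1N\frac{du}{d\ell}&=(M+1)\,wv+\frac{M-1}2\,(w^2-v^2)-2\tr(wv)\,u
+2\big[(1+P)\circ P-M\,R\circ R\big]u .\label{du}
\end{align}
Equation~(\ref{dM}) is the known Thirring beta function \cite{Kutasov,SS} for our algebra. In Eq.~(\ref{du}), the first three terms come from gluons attached twice to the heavy quark. The last comes from the bulk renormalization of the field to which the heavy quark couples.

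\section{Flow equations and the Kondo scale}

\subsection{Flow of the screened potentials}

Define $P_0=1\circ P$ and $E=W\circ W+V\circ V$. Since $P$ falls like $Q^{-4}$, the phase in $P_0$ is negligible, and in the adjoint channel $P_0=\int_QP$. Substituting Eq.~(\ref{defs}), we have
\begin{align}
\frac1N\frac{dM}{d\ell}&=4MP_0-(M+1)^2\,W\circ V-\tfrac12(M-1)^2E,\label{dM2}\\
2\big[(1+P)\circ P-M\,R\circ R\big]&=2P_0-(M+1)\,W\circ V-\tfrac12(M-1)E .\label{gam}
\end{align}
With $dV=-V^2dM$ and $dv=V\,du-Vv\,dM$, the flow becomes
\begin{align}
\frac1N\frac{dV}{d\ell}&=W\circ V+\tfrac12\epsilon^2E-4V(1-V)P_0,\label{flowV}\\
\frac1N\frac{dv}{d\ell}&=wv+\tfrac12\epsilon\,(w^2-v^2)-2\tr(wv)\,v-\epsilon\,(2P_0+E)\,v .\label{flowv}
\end{align}
These are our basic equations. Two of their properties reflect gauge invariance.

First, the values $M=1$ and $u=1$ at $Q=0$ are preserved. Indeed $(W\circ V)(0)=\int_qWV=P_0$, so the first two terms cancel in Eq.~(\ref{dM2}) and also in Eq.~(\ref{gam}). The last term of Eq.~(\ref{dM2}) vanishes like $Q^2$ times logarithms. In Eq.~(\ref{du}), $(M+1)wv$ cancels $2\tr(wv)u$ at $Q=0$. The remaining term $\frac12(M-1)(w^2-v^2-Eu)$ vanishes there, because $w$ and $W$ have the same singularity. Hence $\tr v=1/2$ at every scale, and the heavy quark stays fully screened.

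Second, the infrared regulator drops out. Changing it adds the same constant $\kappa$ to $W(r)$ and $w(r)$. Then $W\circ F$ changes by $\kappa F$, while $P_0$ and $\tr(wv)$ each change by $\kappa/2$. Using $\epsilon W=V$ and $\epsilon w=v$, the right-hand sides of Eqs.~(\ref{flowV}) and (\ref{flowv}) change by
\begin{equation}
\kappa V\,[1+\epsilon-2(1-V)]=0,\qquad \kappa v\,[1-\epsilon-2V]=0 .
\label{IR}
\end{equation}
The terms of order $\kappa^2$ are supported at $Q=0$, where $\epsilon$ vanishes.

\subsection{Solution and the Kondo scale}

We first consider soft momenta. There we may set $y=\vartheta=0$, and the equations contain no parameter when written in terms of $x$ and $t$. Iteration in $t$ produces functions that grow at most like powers of $\log r$ as $r\to0$. Their Fourier transforms at soft $Q$ therefore converge, and distances $r\lesssim r_B$ contribute only at relative order $\alpha_sL^k$. Together with Eq.~(\ref{IR}), this shows that the soft profiles have Taylor expansions in $t$ whose coefficients are finite and independent of $L$.

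The logarithm $L$ enters through the orbitals near the impurity. Put $\eta=w-v=2Pu$ and rewrite Eq.~(\ref{flowv}), without approximation, as
\begin{equation}
\frac1N\frac{dv}{d\ell}=v^2+2\big[\eta-\tr(wv)-P_0\big]v
+\Big\{\tfrac12\eta^2+4P_0Vv-V(w^2-v^2)-\epsilon Ev\Big\}.
\label{split}
\end{equation}
The symbols of $\eta$ and of each term in braces fall like $Q^{-4}$, up to logarithms. These operators vary only on the scale $1/m_g$. On an orbital with fixed $n$ they may be replaced by their values at $r=0$, with relative error $O(\alpha_sL^k)$. The eigenvalues of $v$ thus obey
\begin{equation}
\frac1N\frac{dv_n}{d\ell}=v_n^2+\beta\,v_n+\sigma ,
\label{core}
\end{equation}
where $\beta$ and $\sigma$ depend only on the soft profiles, and $\sigma$ is the expression in braces at $r=0$.

The three contributions to $\beta$ form a perfect square:
\begin{equation}
\beta=2\int_Q\big(2Pu-Pu^2-P\big)=-2\int_QP\,(u-1)^2=O(\ab t^2).
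\label{beta}
\end{equation}
The last step holds because $u=1$ initially at soft momenta. The term $-2\tr(wv)v$ in Eq.~(\ref{split}) is the two-loop term of the multichannel Kondo model. Had we added it to the statically screened theory, we would have found $\beta=-2\tr v^2=-\ab$, which shifts $L$ by $-1/2$. Equation~(\ref{beta}) shows that this shift is absent in QCD.

We need $\sigma$ only at $t=0$, where $v=V$ and $w=W$. We choose $\kappa$ so that $P_0=0$, which also makes $\eta$ vanish at $r=0$. With $s=m_gr$,
\begin{equation}
V(r)=2\ab K_0(s),\qquad W(r)=-2\ab\log\frac{se^{\gamma_{\rm E}}}{2},
\end{equation}
and the multiplier $V^2$ has the Fourier transform $\ab sK_1(s)/2$. Parseval's formula, with $\rho\,d^2r=s\,ds/4\ab$, gives
\begin{align}
\sigma&=-\int_Q\big[2V(1-V)\,W\circ W-2V^2\,V\circ V\big]\nonumber\\
&=-\ab^2\int_0^\infty s\,ds\left[(4K_0-sK_1)\log^2\frac{se^{\gamma_{\rm E}}}{2}-sK_1K_0^2\right].
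\label{sigma}
\end{align}
The logarithmic moments follow by differentiating twice at $j=0$ the Mellin transforms
\begin{equation}
\int_0^\infty ds\,sK_0\Big(\frac s2\Big)^j=\Gamma^2\Big(1+\frac j2\Big),\qquad
\int_0^\infty ds\,s^2K_1\Big(\frac s2\Big)^j=(2+j)\,\Gamma^2\Big(1+\frac j2\Big),
\end{equation}
after multiplying them by $e^{j\gamma_{\rm E}}$. The results are $\pi^2/12$ and $\pi^2/6$. Integration by parts gives $\int s^2K_1K_0^2\,ds=\frac23\int sK_0^3\,ds$, and the last integral is known to equal $3D/4$ \cite{BBBG}. Therefore
\begin{equation}
\sigma=-\ab^2\left(\frac{\pi^2}6-\frac D2\right)+O(\ab^2t)=-\ab^2\,[3C+O(t)].
\end{equation}

For $\zeta_n=\alpha_s/G_n=\ab/v_n$, Eq.~(\ref{core}) now reads
\begin{equation}
\frac{d\zeta_n}{dt}=-1+3C\zeta_n^2+O(t^2\zeta_n)+O(t\zeta_n^2),\qquad \zeta_n(0)=\frac1{L_n}.
\end{equation}
Both $t$ and $\zeta_n$ are $O(1/L)$, so one iteration gives the running coupling,
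\begin{equation}
\frac{\alpha_s}{G_n(\Lambda)}=\frac1{L_n}-t
+C\left[\frac1{L_n^3}-\Big(\frac1{L_n}-t\Big)^3\right]+O(L^{-4}).
\label{running}
\end{equation}
As in Ref.~\cite{OIK}, we define the Kondo scale by extrapolating the perturbative solution to its first pole. This occurs in the orbital $n=0$, at $t=L^{-1}+CL^{-3}+O(L^{-4})$, which is Eq.~(\ref{main}). Each higher order in $1/L$ follows from further Taylor coefficients of $\beta$ and $\sigma$.

For $N_f=1$, the logarithm in Eq.~(\ref{OIK}) equals $L+\log2+\gamma_{\rm E}$. The earlier estimate is thus too large by
\begin{equation}
\log\frac{\Lambda_{\rm K}^{\rm OIK}}{\Lambda_{\rm K}}
=\frac{4\pi(\log2+\gamma_{\rm E})}{N\alpha_sL^2}\,\big[1+O(1/L)\big],
\end{equation}
and this ratio grows faster than any power of $1/\alpha_s$. For example, at $N=3$ and $\alpha_s=0.01$ the exponent in Eq.~(\ref{OIK}) is $58.7$, whereas the terms shown in Eq.~(\ref{main}) give $72.3$.

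\section{Consequences for the low-energy state}

\subsection{Competition with magnetic catalysis}

Equation~(\ref{flowV}) has its own singularity, in the interaction between the two chiralities. To locate it, we write
\begin{align}
\frac{dV}{d\ell}&=2N\,V\circ V+N\Sigma,\label{bulk}\\
\Sigma&=4(P\circ V-P_0V)+2P\circ P+4P_0V^2-2V(1-V)E .\nonumber
\end{align}
The first term is a colored version of the parquet equation for LLL fermions \cite{parquet}, and it contains both ladder and crossed diagrams. Like the braces in Eq.~(\ref{split}), $\Sigma$ is soft, and $\int_Q\Sigma=O(\ab^2)$. We omit it at first.

The kernels in Eq.~(\ref{circ}) are nonnegative, so $V_{\rm adj}$ and $V_{\rm sing}$ stay nonnegative. Define
\begin{equation}
U=V_{\rm adj}+\frac{2V_{\rm sing}}{N^2-1},\qquad
{\cal V}=\int_QV_{\rm adj},\qquad {\cal U}=\int_QU,\qquad {\cal Y}=\int_Qy\,U .
\end{equation}
Initially ${\cal V}={\cal U}=\ab L$ and ${\cal Y}\le\ab$. We measure the flow by $\xi=1-2Lt$.

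\emph{Lower bound on the flow time.} In the combination $U$, Eq.~(\ref{circ}) gives the product $V_{\rm adj}V_{\rm adj}$ the weight one. The other three products in $U(q)U(q')$ have the weight $(1-N^{-2})\sin^2\vartheta\le1$. Therefore $dU/d\ell\le2N\int_qU(q)U(q')$. Taking moments, we obtain $d{\cal U}/d\ell\le2N{\cal U}^2$ and $d{\cal Y}/d\ell\le4N{\cal U}{\cal Y}$, and so
\begin{equation}
{\cal U}\le\frac{\ab L}{\xi},\qquad {\cal Y}\le\frac{\ab}{\xi^2}\qquad(\xi>0).
\label{upper}
\end{equation}
There is no singularity before $\xi=0$.

\emph{Upper bound on the flow time.} Dropping the nonnegative singlet terms in Eq.~(\ref{circ}) gives
\begin{equation}
\frac1{2N}\frac{d{\cal V}}{d\ell}\ge{\cal V}^2-\frac4{N^2}\int_q\int_{q'}
V_{\rm adj}(q)V_{\rm adj}(q')\sin^2\vartheta .
\end{equation}
The double integral is at most ${\cal V}^2$. It is also at most ${\cal Y}^2/2$, because the angular average of $\vartheta^2$ is $y(q)y(q')/2$. For $Z=\ab L/{\cal V}$ and $N\geq3$, these two estimates give
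\begin{equation}
\frac{dZ}{d\xi}\ge\frac59,\qquad\quad
\frac{dZ}{d\xi}\ge1-\frac{2Z^2}{N^2L^2\xi^4}\quad(\xi>0).
\label{Zineq}
\end{equation}
The flow starts from $Z=1$ at $\xi=1$. As long as $Z\le2\xi$, the second inequality integrates to $Z\le\xi+8/(N^2L^2\xi)$. For $\xi\ge\xi_1\equiv3/NL$ this is at most $17\xi/9$, so the condition $Z\le2\xi$ persists down to $\xi_1$. The first inequality then forces a singularity no later than
\begin{equation}
\xi=\xi_1-\frac95\cdot\frac{17}9\,\xi_1=-\frac{36}{5NL}.
\end{equation}

We now restore $\Sigma$. Positivity is unaffected, because the only negative term in Eq.~(\ref{flowV}) is proportional to $V(Q)$. The soft source adds $O(\ab^2)$ to the rates of ${\cal V}$ and ${\cal U}$, and its contribution to the rate of ${\cal Y}$ has an extra factor $y=O(\alpha_s)$. It therefore shifts $dZ/d\xi$ by $O(Z^2/L^2)$, and the two bounds by $O(L^{-2})$. This establishes Eq.~(\ref{chi}). The one-loop equation holds while ${\cal V}\ll1$. The interval of $\ell$ left after that is of order one, which is below our accuracy.

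We interpret $\Lambda_\chi$ as the scale of magnetic catalysis, following the renormalization group criterion of Ref.~\cite{HIO}. At $\mu\ne0$, the phase rotation of Sec.~II\,A turns the condensate into a chiral spiral with the same scale. The improved rainbow approximation \cite{MS} gives the leading exponent $\pi/(C_F\alpha_sL)$ for the dynamical mass, with $C_F=(N^2-1)/2N$. In Eq.~(\ref{chi}) the crossed diagrams replace $C_F$ by $N/2$, and the two results agree at large $N$. For $N=3$, the coefficient of $1/\alpha_sL$ is $3\pi/4$ in the rainbow approximation and $2\pi/3$ here. Both are well below the Kondo value $4\pi/3$.

\subsection{The impurity coupling at the chiral scale}

The growing hard part of $V$ enters Eq.~(\ref{flowv}) only quadratically, so it changes $d\log v_n/d\ell$ by $O({\cal V}^2)$. Since $d{\cal V}/d\ell\gtrsim{\cal V}^2$, the accumulated change is $O({\cal V})$. Equation~(\ref{running}) thus remains valid as long as the light quarks are weakly coupled. Inserting Eq.~(\ref{chi}), we find at the end of that range
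\begin{equation}
\frac{G_0(\Lambda_\chi)}{G_0(m_g)}=2+O(1/L),\qquad
\frac{\Lambda_{\rm K}}{m_g}=\left(\frac{\Lambda_\chi}{m_g}\right)^{2+O(1/L)} .
\end{equation}
The factor of two has a simple origin. A static quark exchanges only color-electric gluons, whereas for two quarks moving oppositely at the speed of light the color-magnetic exchange is equally strong.

The Kondo logarithms are therefore an effect of order one, but $G_0\simeq2\alpha_sL$ is still small at $\Lambda_\chi$. A strong-coupling Kondo fixed point with gapless quarks, as considered in Ref.~\cite{KO}, is not reached in this limit. In the model of Ref.~\cite{HSSY}, a Kondo condensate appears when the heavy-light coupling exceeds the light-light one. Weakly coupled massless QCD fixes the relative strength of the two interactions, and it favors the light-light channel.

\section{Summary and conclusion}

We have obtained the complete leading-order flow, Eqs.~(\ref{flowV}) and (\ref{flowv}), for a static color charge in magnetized massless QCD. It determines the Kondo exponent to all orders in $1/\log\alpha_s$, and we have evaluated the first three orders. The constant under the logarithm is $2\pi e^{-\gamma_{\rm E}}/N_f$, the multichannel correction to it cancels, and the next coefficient is given by Eq.~(\ref{Cdef}). For $N_c\ge3$, the same flow shows that the light quarks become strongly coupled first, when the Kondo coupling has doubled.

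These are asymptotic weak-coupling results. We have not determined the prefactor of $\Lambda_{\rm K}$, which lies beyond all orders in $1/L$, nor the state of the impurity below $\Lambda_\chi$. Massive light quarks, moving impurities and couplings of order one require separate calculations.

\appendix
\section{Calculation of the one-loop terms}

\noindent{\bf 1. Fluctuation kernel}

Let $\Gamma_\pm=-\log\det(\partial_\pm-iA_\pm)$, and define the induced currents by $\delta\Gamma_\pm=-(1/4\pi)\int\Tr J_\mp\delta A_\pm$. They obey the anomaly equation \cite{PW}
\begin{equation}
\partial_\pm J_\mp-\partial_\mp A_\pm-i[A_\pm,J_\mp]=0 .
\label{anomaly}
\end{equation}
This holds for any matrix-valued field, so it includes all quark loops with their magnetic phases.

The marginal counterterms contain no longitudinal derivatives. They can be found from constant backgrounds $A_\pm$ and $J_\pm$ that are radial and color diagonal, and hence commute. With a source term $(1/4\pi)\Tr(h_-A_++h_+A_-)$, the field equation is $J_\pm=MA_\pm+h_\pm$. Varying Eq.~(\ref{anomaly}) gives the kernel for $(\delta A_+,\delta A_-)$,
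\begin{equation}
{\cal K}=\frac1{4\pi}\begin{pmatrix}-\Pi_+&M\\M&-\Pi_-\end{pmatrix},\qquad
\Pi_\pm=\frac{p_\mp-\hat J_\mp}{p_\pm-\hat A_\pm},
\end{equation}
where $p_\pm=p_0\pm ip_3=pe^{\pm i\varphi}$. At zero background,
\begin{equation}
{\cal K}_0^{-1}=4\pi\begin{pmatrix}Pe^{2i\varphi}&R\\R&Pe^{-2i\varphi}\end{pmatrix}.
\label{K0}
\end{equation}
The propagator of $A_0$ is $2\pi(R+P\cos2\varphi)$, which equals $2\pi V$ at $p_0=0$.

\medskip
\noindent{\bf 2. Bulk terms}

Write $\Pi_\pm=e^{\mp2i\varphi}(1+\delta_\pm)$, with
\begin{equation}
\delta_\pm=\frac{\hat A_\pm}{p_\pm}-\frac{\hat J_\mp}{p_\mp}
-\frac{\hat A_\pm\hat J_\mp}{p^2}+\frac{\hat A_\pm^2}{p_\pm^2}+\cdots .
\end{equation}
Up to a constant, $\log\det{\cal K}=\Tr_{\rm ad}\log(1-M^{-1}\Pi_-M^{-1}\Pi_+)$. To second order in $\delta_\pm$ this is
\begin{equation}
-\sum_\pm\Tr_{\rm ad}\Big(P\delta_\pm+\tfrac12P\delta_\pm P\delta_\pm\Big)
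-\Tr_{\rm ad}\,R\delta_-R\delta_+ .
\end{equation}
Among the terms of second order in the background, only those proportional to $1/p^2$ survive the angular average. A momentum shell gives $\int d^2p/(2\pi p)^2=d\ell/2\pi$. Using Eq.~(\ref{circdef}), the one-loop action $\frac12\log\det{\cal K}$ changes by
\begin{equation}
\frac{dS}{d\ell}=\frac N{2\pi}\int d\tau dz\,\Tr\Big\{\sum_\pm A_\pm\big[(1+P)\circ P\big]J_\mp
-A_+(R\circ R)A_--J_+(R\circ R)J_-\Big\}.
\end{equation}
We eliminate $J_\pm$ with the field equation, which amounts to a shift of $A_\pm$. The terms bilinear in $A_\pm$ give Eq.~(\ref{dM}). The terms linear in $h_\pm$ give
\begin{equation}
\frac{dh_\pm}{d\ell}=2N\big[(1+P)\circ P-M\,R\circ R\big]h_\pm .
\end{equation}
The impurity is a source of this kind, with $h_\pm\propto\delta(z)\,uT^aS^a$, so this is the last term of Eq.~(\ref{du}). Terms quadratic in that source are proportional to $S^aS^a$ and only shift the energy.

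\medskip
\noindent{\bf 3. Terms on the heavy-quark line}

Second-order perturbation theory in the fluctuation of $\Phi^a$ gives
\begin{equation}
\delta H=\int d\tau\,\langle\delta\Phi^a(\tau)\delta\Phi^b(0)\rangle\,
e^{H\tau}S^ae^{-H\tau}S^b ,
\label{dH}
\end{equation}
and a shell corresponds to $\int d\tau/\tau=d\ell$. We need the correlator to zeroth and first order in the background.

At zeroth order, Eq.~(\ref{K0}) gives $4\pi\delta^{ab}[\tr(uv)+2\tr(wv)\cos^2\varphi]$. The first term is a contact term. The second becomes $4\pi\tr(wv)|p_0|\delta^{ab}$ after integration over $p_3$, and hence $-4\tr(wv)\delta^{ab}/\tau^2$. We expand $e^{H\tau}S^ae^{-H\tau}$ to first order in $\tau$ and use $[H,S^a]S^a=NH/2$. The result is
\begin{equation}
\delta H=-2N\tr(wv)\,H\,d\ell .
\label{line0}
\end{equation}

At first order, parity allows us to take $A_\pm=A_0$ and $J_\pm=J_0$. For orbital operators $f$ and $f'$, let $[ff']^{ab}_Y=4\Tr\big(T^af\,[Y,T^bf']\big)$. The variation of the propagator is $-{\cal K}_0^{-1}\delta{\cal K}\,{\cal K}_0^{-1}$, and
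\[
(Pe^{i\varphi}+Re^{-i\varphi})u=w\cos\varphi-iv\sin\varphi\equiv k .
\]
The contribution of $\delta\Pi_+$ to the correlator is therefore $(\pi/p)\big(e^{-i\varphi}[kk]_{A_0}-e^{i\varphi}[kk]_{J_0}\big)$. That of $\delta\Pi_-$ follows from $\varphi\to-\varphi$. Their sum is
\begin{equation}
\frac{2\pi\cos\varphi}{p}\Big\{\cos^2\!\varphi\,[ww]_{A_0-J_0}
-\sin^2\!\varphi\,[vv]_{A_0-J_0}-\sin^2\!\varphi\,[wv+vw]_{A_0+J_0}\Big\}.
\end{equation}
The integrals $\int dp_3/2\pi$ of $\cos^3\!\varphi/p$ and of $\cos\varphi\sin^2\!\varphi/p$ both equal $\frac14\,{\rm sgn}\,p_0$. The Fourier transform of ${\rm sgn}\,p_0$ is $i/\pi\tau$. The correlator is thus
\begin{equation}
\frac i{2\tau}\Big\{[ww-vv]_{A_0-J_0}-[wv+vw]_{A_0+J_0}\Big\}.
\end{equation}
The color trace of $T^a[T^c,T^b]$ is $-\frac i2f^{abc}$, and $f^{abc}S^aS^b=\frac i2NS^c$. It follows that
\[
[ff'+f'f]^{ab}_YS^aS^b=NS^c\tr\big(Y^c\{f,f'\}\big).
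\]
Inserting this into Eq.~(\ref{dH}) and comparing with $H=-iS^c\tr(uA_0^c)$, we obtain
\begin{equation}
\delta\tr(uA_0^c)=\frac N2\,d\ell\,
\tr\Big[(w^2-v^2)(J_0-A_0)^c+2wv\,(J_0+A_0)^c\Big].
\label{line1}
\end{equation}
With $J_0=MA_0$, Eqs.~(\ref{line1}) and (\ref{line0}) give the first three terms of Eq.~(\ref{du}).

\medskip
\noindent{\bf 4. Checks}

(a) For $M\to\infty$ at fixed $v$, the light quarks are free, and Eq.~(\ref{flowv}) becomes $dv/d\ell=N[v^2-2\tr(v^2)v]$. This is the two-loop multichannel Kondo equation \cite{NB}, with two chiralities per orbital.

(b) For a single orbital, $\circ$ is the ordinary product. Equation~(\ref{dM}) gives $d\lambda/d\ell=2N\lambda^2/(1+\lambda)^2$ for $\lambda=1/M$, in agreement with Ref.~\cite{Kutasov}.

(c) In the same case, subtracting the two equations (\ref{anomaly}) shows that $uA_\pm$ is a flat connection when $u=2M/(M+1)$. This is the Lax connection of the model \cite{Sfetsos} at one value of the spectral parameter, so the flow should preserve the relation. It reads $v=2V(1-V)=(1-\epsilon^2)/2$. Equation~(\ref{flowV}) gives $dV/d\ell=Nv^2/2$, which requires $dv/d\ell=N\epsilon v^2$. Equation~(\ref{flowv}) gives independently
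\begin{equation}
\frac{dv}{d\ell}=Nv^2\left[\frac1\epsilon+\frac{1-\epsilon^2}{2\epsilon}
-\frac{2v}\epsilon-\frac v\epsilon\right]=N\epsilon v^2 .
\end{equation}
This tests every term of the impurity equation at arbitrary $M$.

(d) Let $K\gg N$ orbitals couple to a single uniform gluon mode, with $u=1/K$. Then $\tr(wv)=P_0=P/K$. By Eq.~(\ref{flowv}), a traceless perturbation of $v$ grows at the rate $2N(W-2P)/K=2NV/K$, which is $N/K$ in the gauge theory, $M=1$. The perturbing operator is the adjoint primary of ${\rm SU}(K)_N$, of dimension $K/(K+N)$. The exact rate is therefore $N/(K+N)$, in agreement at large $K$.

\end{document}
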